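# The exact worst-case error of mod-Poisson approximation of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méliot, Nikeghbali and Visentin bounded the total variation error of the mod-Poisson (Poisson–Charlier) approximation of order $r$. We determine the worst-case error up to absolute constants, uniformly in $r$, both in their general coefficient class and for sums of independent Bernoulli variables. For Bernoulli sums with $\theta=\sum p_i^2/\sum p_i\in(0,1]$, the answer is
$$\frac{r^{1/24}}{1+(1-\theta)r^{1/4}}\;\theta^{(r+1)/2}.$$

## 1. Introduction

Let $P_\lambda$ be the Poisson law with mean $\lambda>0$. For signed measures on $\mathbb N=\{0,1,\dots\}$, put
$$\Delta\eta(k)=\eta(k-1)-\eta(k),\qquad \|\eta\|=\sum_k|\eta(k)|,\qquad d_{TV}(\mu,\nu)=\tfrac12\|\mu-\nu\|.$$
For an entire function $B(z)=\sum b_jz^j$ with real coefficients, write
$$[B]=\sum_j b_j\Delta^jP_\lambda,\qquad\text{so that}\qquad \sum_k[B](k)(1+z)^k=e^{\lambda z}B(z).$$
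If $\mu=[\Psi]$ with $\Psi=1+\sum_{j\ge2}b_jz^j$, its *approximation of order* $r\ge1$ is
$$\nu^{(r)}=\Big[1+\sum_{j=2}^rb_jz^j\Big].$$

We consider two classes. The first is defined by the hypothesis of the main theorem of [MNV]:
$$|b_j|\le(\tau/\sqrt j)^j\quad(j\ge2),\qquad\text{where }\tau=\rho\sqrt{e\lambda}.\tag{H$_\rho$}$$
The second consists of the laws of finite sums of independent Bernoulli variables with parameters $p_i\in[0,1]$. For these,
$$\lambda=\sum p_i,\qquad \sigma^2=\sum p_i^2,\qquad \theta=\sigma^2/\lambda,\qquad \Psi(z)=\prod(1+p_iz)e^{-p_iz}.$$
They satisfy (H$_\rho$) with $\rho=\sqrt\theta$, by an inequality going back to Shorgin [Sh].

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless stated otherwise.

### Previous results

Theorems A and B of [MNV] give
$$d_{TV}(\mu,\nu^{(r)})\le570\,(4\sqrt e\,\rho)^{r+1}\qquad\text{if }\rho<1/(4\sqrt e).$$
Better bounds follow from other work. Roos [R1] treated expansions of all orders for Bernoulli sums. Zacharovas and Hwang [ZH, §2.4, with $\varepsilon=2/r$] obtain $d_{TV}\le\sqrt{r+1}\,\theta^{(r+1)/2}$ for $\theta\le r/(r+1)$. The strongest bounds, uniform in $r$, that I can extract from the literature are the following two.

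* Under (H$_\rho$) with $\rho<1$, put $L=1/(1-\rho)$ and $S=r+L$. The Charlier–Parseval identity [ZH] gives
$$d_{TV}(\mu,\nu^{(r)})\le\tfrac{\sqrt e}2\,S^{1/4}L^{1/2}\rho^{r+1}.\tag{1}$$
* Han and Niles-Weed [HN1] (see also [HN2]) proved $|e_j(x)|\lesssim\binom nj^{1/2}(\frac1n\sum x_i^2)^{j/2}$ for $x\in\mathbb R^n$ with zero sum, where $e_j$ is the elementary symmetric polynomial. Padding $(p_i)$ with $N\to\infty$ copies of $-\lambda/N$ gives $|b_j|\lesssim\sigma^j/\sqrt{j!}$. With the Charlier–Parseval identity, this yields for Bernoulli sums
$$d_{TV}(\mu,\nu^{(r)})\lesssim\min\{(1-\theta)^{-1/2},r^{1/2}\}\,\theta^{(r+1)/2}.\tag{2}$$

For fixed $r$, sharp constants and asymptotics are studied in [BH, R1, R2, BKN, CDMN]. I know of no earlier matching upper and lower bounds that are uniform in $r$.

### New results

**Theorem 1.** Let $r\ge1$, $0<\rho<1$, $L=1/(1-\rho)$ and $S=r+L$.

(a) Over all $\lambda>0$ and all signed measures $\mu$ satisfying (H$_\rho$),
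$$\sup d_{TV}(\mu,\nu^{(r)})\asymp\rho^{r+1}\min\{S^{1/8}L,\;S^{1/4}L^{1/2}\}.$$

(b) Fix $\rho_0<1$ and let $\rho\le\rho_0$. Over all $\lambda>0$ and all probability laws satisfying (H$_\rho$),
$$\sup d_{TV}(\mu,\nu^{(r)})\asymp_{\rho_0} r^{1/8}\rho^{r+1}.$$
Moreover, two such laws with the same first $r$ moments can be at distance $\gtrsim_{\rho_0}r^{1/8}\rho^{r+1}$.

Thus the optimal form of Theorem A of [MNV] is $Cr^{1/8}(\tau/\sqrt{e\lambda})^{r+1}$, and no approximation built from $r$ moments has a smaller worst-case order.

**Theorem 2.** For every $r\ge1$ and $0<\theta\le1$, the supremum over all Bernoulli sums with $\sigma^2/\lambda=\theta$ satisfies
$$\sup d_{TV}(\mu,\nu^{(r)})\asymp\frac{r^{1/24}}{1+(1-\theta)r^{1/4}}\;\theta^{(r+1)/2}.$$

This improves (2) by a factor of order at least $r^{1/12}$ for every $\theta$. For fixed $\theta<1$, the exact order is $r^{-5/24}\theta^{(r+1)/2}$. The best constant $K_r$ in the unrestricted higher-order Chen–Stein inequality $d_{TV}\le K_r\theta^{(r+1)/2}$ satisfies $K_r\asymp r^{1/24}$. In particular, it is unbounded.

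The method also covers the dependent models of [MNV].

**Corollary 3.** Let $\Psi(z)=\prod(1+a_iz)e^{-a_iz}$, where the $a_i$ are real and $\sum a_i^2=\theta\lambda$ with $\theta<1$. Let $\nu_*^{(r)}$ be the approximation of order $r$ of $[\Psi]$. Suppose that an $\mathbb N$-valued variable $X$ with law $\mu$ satisfies
$$|\mathbb E[w^X]e^{-\lambda(w-1)}-\Psi(w-1)|\le\varepsilon\qquad(|w|<\varrho)$$
for some $\varrho>1$. Then, with $C$ absolute,
$$d_{TV}(\mu,\nu_*^{(r)})\le\frac{C\,\theta^{(r+1)/2}}{r^{5/24}(1-\theta)}+\frac{\varepsilon\varrho}{2\sqrt{\varrho^2-1}}.$$

Theorem C of [MNV] has instead $570(16e\theta)^{(r+1)/2}+\varepsilon(\lambda+\frac{\varrho}{\varrho-1})$.

I have not computed the absolute constants, so for small fixed $r$ the explicit bounds in the literature remain the ones to use numerically.

The exponents come from two degeneracies. The norm of $\Delta^jP_\lambda$ exceeds the maximum of its Fourier transform by a factor of order $j^{1/8}$ when $j\approx4\lambda$. The coefficients of a Bernoulli sum improve on Shorgin's bound by only $j^{-1/3}$ when two saddle points merge. Both can happen at once, and about $\min\{(1-\theta)^{-1},r^{1/4}\}$ consecutive terms then add without cancellation.

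Throughout, $s=r+1$.

## 2. Tools

**Charlier–Parseval.** Put $\|B\|_\lambda^2=\sum_j b_j^2\,j!/\lambda^j$. For a polynomial $B$, orthogonality of the Charlier polynomials gives [ZH, §2]
$$\sum_k[B](k)^2/P_\lambda(k)=\|B\|_\lambda^2.\tag{3}$$
By Cauchy–Schwarz, $\|[B]\|\le\|B\|_\lambda$. This inequality extends to entire $B$ by a limit.

Differentiating the generating function gives
$$(k-\lambda)[B](k)=[DB](k),\qquad DB=\lambda zB+(1+z)B'.\tag{4}$$
The coefficients of $DB$ are $(DB)_j=\lambda b_{j-1}+jb_j+(j+1)b_{j+1}$.

**Carlson's inequality.** For $x\in\mathbb R$ and $K\ge1$, we have $\sum_k(K^2+(k-x)^2)^{-1}\lesssim1/K$. Cauchy–Schwarz and optimisation in $K$ give
$$\|\eta\|^2\lesssim\|\eta\|_2\big(\|\eta\|_2+\|(k-x)\eta\|_2\big).\tag{5}$$
Since $\max_kP_\lambda(k)\lesssim\lambda^{-1/2}$, (3)–(5) show that for every polynomial $B$ and real $\kappa$,
$$\|[B]\|^2\lesssim\lambda^{-1/2}\|B\|_\lambda\big(\|B\|_\lambda+\|(D-\kappa)B\|_\lambda\big).\tag{6}$$

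**Level sets of the cosine.** Let $\gamma\in\mathbb R$, $v=|1-|\gamma||$ and $d(\alpha)=\cos\alpha-\gamma$ on $[-\pi,\pi]$. For $\epsilon>0$,
$$\operatorname{meas}\{|d|\le\epsilon\}\lesssim\frac{\epsilon}{\sqrt{v+\epsilon}},\qquad\int e^{-|d|/\epsilon}\,d\alpha\lesssim\frac{\epsilon}{\sqrt{v+\epsilon}}.\tag{7}$$
If $\epsilon\ge v/2$, the first bound holds because $\arccos$ is $\frac12$-Hölder. If $\epsilon<v/2$, the set is either empty or satisfies $\sin^2\alpha\ge v/2$. The second bound follows by summing the first at levels $\epsilon,2\epsilon,\dots$

**Van der Corput's lemma** [St, Ch. VIII]. If $\vartheta$ is real and smooth, and $|\vartheta''|\ge A>0$ on an interval $I$, then $|\int_Ie^{\mathrm i\vartheta}|\lesssim A^{-1/2}$.

## 3. High differences of the Poisson law

Put
$$Q_j=\Big(\frac j{e\lambda}\Big)^{j/2},\qquad\varphi(x)=xe^{(1-x^2)/2}\le e^{-(x-1)^2/2}\quad(x\ge0).$$
On compact subsets of $(0,\infty)$ we also have $\log\varphi(x)=O((x-1)^2)$.

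Write $\hat\eta(t)=\sum\eta(k)e^{\mathrm ikt}$ for $0\le t\le2\pi$. With $z=e^{\mathrm it}-1$ and $y=|z|=2\sin(t/2)$, the transform of $\Delta^jP_\lambda$ is
$$z^je^{\lambda z}=Q_j\,\varphi\big(y\sqrt{\lambda/j}\big)^je^{\mathrm i\vartheta(t)},\qquad\vartheta(t)=\tfrac j2(t+\pi)+\lambda\sin t.\tag{8}$$

The next two lemmas adapt the classical method behind the $n^{1/8}$ instability of the Lax–Wendroff scheme [T]; see also [C].

**Lemma 4.** For all $j\ge1$ and $\lambda>0$, $\ \|\Delta^jP_\lambda\|\lesssim j^{1/8}Q_j$.

*Proof.* Let $\eta=\Delta^jP_\lambda/Q_j$ and $x=y\sqrt{\lambda/j}$, so that $|\hat\eta|=\varphi(x)^j$. By (4) and $(1+z)/z=-z/y^2$, the transform of $(k-\lambda)\eta$ is $z(\lambda-j/y^2)\hat\eta$. Its modulus is
$$\sqrt{\lambda j}\,|x-1|\,(x+1)e^{(1-x^2)/2}\varphi(x)^{j-1}\le e\sqrt{\lambda j}\,|x-1|\,e^{-j(x-1)^2/2}.$$
So the squared moduli of the transforms of $\eta$ and of $\lambda^{-1/2}(k-\lambda)\eta$ are both
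$$\lesssim e^{-\sqrt j|x-1|}=e^{-2\sqrt\lambda\,|\sin(t/2)-\gamma|},\qquad\gamma=\sqrt{j/(4\lambda)}.$$
If $\lambda\le1$, Plancherel's identity and (5) give $\|\eta\|\lesssim1$. If $\lambda>1$, together with (7) they give
$$\|\eta\|^2\lesssim(|1-\gamma|+\lambda^{-1/2})^{-1/2}.$$
This is $O(1)$ if $j\le\lambda$, and at most $\lambda^{1/4}\le j^{1/4}$ otherwise. ∎

For $\lambda\ge1$, let
$$I=\{\pi-u:\tfrac12\lambda^{-1/4}\le u\le\lambda^{-1/4}\}.$$

**Lemma 5.** Let $\lambda\ge1$ and $4\lambda\le j\le4\lambda+4\sqrt\lambda$. Then $Q_j\asymp2^je^{-2\lambda}$. Suppose also that $G$ is entire with real coefficients, and that $\operatorname{Re}(\omega G(e^{\mathrm it}-1))\ge g>0$ on $I$ for a constant $\omega$ of modulus one. Then
$$\|[z^jG]\|\gtrsim\lambda^{1/8}Q_j\,g.$$

*Proof.* For $t\in I\cup\{\pi\}$, the number $x=y\sqrt{\lambda/j}$ is bounded away from $0$ and equals $1-O(\lambda^{-1/2})$. So (8) gives $|z^je^{\lambda z}|\asymp Q_j$. At $t=\pi$ this is the first claim.

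On $I$ we have $|\vartheta''|\gtrsim\lambda^{3/4}$, so $|\int_Ie^{\mathrm ikt-\mathrm i\vartheta(t)}dt|\lesssim\lambda^{-3/8}$ for all $k$. Hence $\eta=[z^jG]$ satisfies
$$\lambda^{-3/8}\|\eta\|\gtrsim\Big|\int_I\hat\eta\,e^{-\mathrm i\vartheta}\,dt\Big|\gtrsim\lambda^{-1/4}Q_j\,g.\qquad∎$$

## 4. Proof of Theorem 1

Hypothesis (H$_\rho$) says that $|b_j|\le\rho^j/Q_j$.

### Upper bounds

Jensen's inequality for the geometric distribution gives
$$\sum_{j\ge s}j^a\rho^j\le\rho^sLS^a\qquad(0\le a\le1).$$
Lemma 4 and the triangle inequality therefore give $\|\mu-\nu^{(r)}\|\lesssim\rho^sLS^{1/8}$. Since $j!/\lambda^j\le e\sqrt j\,Q_j^2$, (3) gives
$$\|\mu-\nu^{(r)}\|^2\le e\sum_{j\ge s}\sqrt j\,\rho^{2j}\le e\rho^{2s}LS^{1/2},$$
which is (1). This proves the upper bounds in (a) and (b).

### Lower bound in (a)

Given signed measures $\eta_1,\dots,\eta_m$, Khintchine's inequality provides signs such that
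$$\Big\|\sum_i\pm\eta_i\Big\|\gtrsim\sum_k\Big(\sum_i\eta_i(k)^2\Big)^{1/2}\ge m^{-1/2}\sum_i\|\eta_i\|.\tag{9}$$
Each $\eta_i$ will be a sum of terms $\pm\rho^jQ_j^{-1}\Delta^jP_\lambda$ over a block of $h$ consecutive integers in $[s,S]$. The blocks will be disjoint. Then $\mu=P_\lambda+\sum\pm\eta_i$ satisfies (H$_\rho$), and $\nu^{(r)}=P_\lambda$. Note that $\rho^j\ge\rho^s/e$ on $[s,S]$.

*Case 1: $s\ge4$ and $L\le\sqrt s$.* Take $\lambda=s/4$, $h=\lfloor\min(L,\lambda^{1/4})\rfloor$ and $m=\lfloor L/h\rfloor$. For a block starting at $j$, use $[z^jG]$ with
$$G(z)=\sum_{0\le l<h}\rho^{j+l}Q_{j+l}^{-1}(-z)^l.$$
On $I$ we have $-z=2\cos(u/2)e^{-\mathrm iu/2}$ and $lu\le1$, so $\operatorname{Re}\,(-z)^l\gtrsim2^l$. By Lemma 5, $Q_{j+l}\asymp2^lQ_j$. Thus $\operatorname{Re}G\gtrsim h\rho^s/Q_j$, and the block has norm $\gtrsim s^{1/8}h\rho^s$. By (9),
$$\|\mu-\nu^{(r)}\|\gtrsim s^{1/8}\sqrt{hL}\,\rho^s\asymp\rho^s\min\{S^{1/8}L,S^{1/4}L^{1/2}\}.$$

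*Case 2: $s\le3$ or $L>\sqrt s$.* Now $L\gtrsim\sqrt S$. The upper half of the integers in $[s,S]$, including the middle one, lies in $[S/2,S]$. It contains $m\asymp L/\sqrt S$ disjoint blocks of length $h\asymp\sqrt S$.

Take $\lambda=S$. For a block starting at $j_0$, choose $t$ with $y^2=j_0/\lambda$. By (8), $|z^je^{\lambda z}|\asymp Q_j$ throughout the block. For any complex numbers $\zeta_j$ there are signs with $|\sum\pm\zeta_j|\ge\frac12\sum|\zeta_j|$. So we can arrange $\|\eta_i\|\ge|\hat\eta_i(t)|\gtrsim h\rho^s$. Now (9) gives $\|\mu-\nu^{(r)}\|\gtrsim S^{1/4}L^{1/2}\rho^s$.

### Lower bound in (b)

Here constants may depend on $\rho_0$. Take $\lambda=s/4$ and $\eta=\rho^sQ_s^{-1}\Delta^sP_\lambda$. Then $\|\eta\|\gtrsim s^{1/8}\rho^s$. For $s\ge4$ this is Lemma 5, and for $s\le3$ it follows from $|\hat\eta(\pi)|=\rho^s$.

Put $\sigma^2=\rho^2\lambda$ and $V=\lambda-\sigma^2$. Let $\mu_0=[e^{\sigma^2z^2/2}]$. This is the law of $Z_1+2Z_2$, where $Z_1,Z_2$ are independent Poisson variables with means $V$ and $\sigma^2/2$. Its generating function is
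$$F(w)=\exp\big(V(w-1)+\sigma^2(w^2-1)/2\big).$$
By Stirling's formula, its coefficients satisfy $|b_j|\le\frac12\rho^j/Q_j$ for $j\ge2$.

We claim that $|\eta(k)|\lesssim\mu_0(k)$ for all $k$. Given this, for a small constant $c>0$, both $\mu_0$ and $\mu_0+c\eta$ are probability laws satisfying (H$_\rho$). They have the same first $r$ moments and the same $\nu^{(r)}$, so (b) follows.

To prove the claim, let $R=2/\rho$. For every complex $z$,
$$\rho^sQ_s^{-1}|z|^s=\varphi(|z|/R)^se^{\sigma^2|z|^2/2}\le e^{\sigma^2|z|^2/2-\sigma^2(|z|-R)^2/2}.\tag{10}$$
Taking $z=-1$ settles $k=0$.

For $k\ge1$, choose $a>0$ so that $A=Va$ and $B=\sigma^2a^2/2$ satisfy $A+2B=k$. We have $\lambda a\ge\frac12$: this is clear if $a\ge1$, and otherwise $\lambda a\ge k$. Hence $A\gtrsim1$.

Put $T=(a-1-R)_+$. On the circle $|1+z|=a$ we have $|z|^2=a^2-1-2\operatorname{Re}z$. Cauchy's formula on this circle and (10) give
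$$\frac{a^k|\eta(k)|}{F(a)}\le\frac{e^{-\sigma^2T^2/2}}{2\pi}\int_{-\pi}^{\pi}e^{A(\cos\alpha-1)}d\alpha\lesssim\frac{e^{-\sigma^2T^2/2}}{\sqrt A}\lesssim k^{-1/2}.$$
The last step uses $k/A\lesssim1+\rho a\lesssim1+\sigma T$.

On the other hand,
$$\frac{a^k\mu_0(k)}{F(a)}=\sum_iP_A(k-2i)P_B(i).$$
Stirling's formula gives $P_x(l)\gtrsim x^{-1/2}$ whenever $x\gtrsim1$, $l\in\mathbb N$ and $|l-x|\lesssim\sqrt x$. If $B<1$, the term $i=0$ is $\gtrsim k^{-1/2}$. If $B\ge1$, let $h=\max(1,\sqrt{\min(A,B)})$. The terms with $B-h\le i\le B$ then contribute $\gtrsim h/\sqrt{AB}\ge k^{-1/2}$. This proves the claim and Theorem 1. ∎

## 5. The coefficients of a Bernoulli product

Let $(a_i)$ be a finite real family with $\sigma^2=\sum a_i^2>0$. Write
$$\Psi(z)=\prod(1+a_iz)e^{-a_iz}=\sum b_jz^j,\qquad \bar a=\sigma^{-2}\sum a_i^3.$$
For $j\ge1$, define
$$R_j=\frac{\sqrt j}\sigma,\quad M_j=\Big(\frac{e\sigma^2}j\Big)^{j/2},\quad\gamma_j=-\frac{\bar aR_j}2,\quad U_j=\big(|1-|\gamma_j||+j^{-2/3}\big)^{1/2}.$$
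Shorgin's bound is $|b_j|\le M_j$, and [HN1] gives $|b_j|\lesssim j^{-1/4}M_j$. We obtain the exponent $1/3$, which is optimal by (17) below. We also obtain relations between neighbouring coefficients.

**Lemma 6.** For every $j\ge1$:

(a) $|b_j|\lesssim(jU_j)^{-1/2}M_j\le j^{-1/3}M_j$. If $|\gamma_j|\ge2$, then $|b_j|\lesssim e^{-\sqrt j/5}M_j$.

(b) $|R_jb_{j+1}-\gamma_jb_j|+|R_j^{-1}b_{j-1}-\gamma_jb_j|\lesssim(U_j/j)^{1/2}M_j$.

(c) $|(j+1)b_{j+1}+\bar ajb_j+\sigma^2b_{j-1}|\lesssim\sigma M_j/(jU_j)$.

*Proof.* The statements are invariant under rescaling the $a_i$. So assume $\sigma^2=j$, which means $R_j=1$, and drop the index from $M,\gamma,U$. Let $v$ and $d$ be as in (7), and put
$$w=e^{\mathrm i\alpha},\qquad f(\alpha)=e^{-j/2}w^{-j}\Psi(w),\qquad x_i=|1+a_iw|^2-1=a_i(2\cos\alpha+a_i).$$
Writing $\langle\cdot\rangle$ for the mean over $\alpha$, we have
$$\langle w^{-l}f\rangle=b_{j+l}/M,\qquad|f|^2=\prod(1+x_i)e^{-x_i},\qquad\sum a_ix_i=2jd.$$

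*A differential identity.* Logarithmic differentiation gives
$$\frac{f'}f=-\mathrm i\sum a_i^2\Big(\frac{w^2}{1+a_iw}+1\Big)=-\mathrm i\sum a_ix_i\frac{w}{1+a_iw}.$$
Since $\frac w{1+aw}=-\bar w+\frac{2\cos\alpha+a}{1+aw}$, it follows that
$$2jd\,f=w(E-\mathrm if'),\qquad E=\sum x_i^2\frac f{1+a_iw}.\tag{11}$$
Each denominator in $E$ cancels a factor of $f$, so (11) holds for all $\alpha$.

*Size of $f$ and $E$.* Let $Y=\sum\min(|x_i|,x_i^2)$. For $x\ge-1$ we have $(1+x)e^{-x}\le e^{-\min(|x|,x^2)/4}$. Hence
$$|f|\le e^{-Y/8},\qquad |f/(1+a_iw)|\le2e^{-Y/8}.$$
Also $\sum x_i^2\le Y+Y^2$, so Cauchy–Schwarz gives $2j|d|\le\sqrt j\,(Y+1)$. Using (7), we get
$$|f|+|E|\lesssim e^{-Y/10}\lesssim e^{-\sqrt j|d|/5},\qquad\langle|f|+|E|\rangle\lesssim\frac1{\sqrt j\,U}.\tag{12}$$
The pointwise bound proves the second assertion of (a).

*Proof of (c).* Average (11) and integrate by parts:
$$j(b_{j+1}+\bar ab_j+b_{j-1})/M=2j\langle d\cdot f\rangle=\langle w(E-f)\rangle.\tag{13}$$
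Together with (12) and $|b_{j+1}|\le M\langle|f|\rangle$, this proves (c).

*Proof of (a) and (b).* Put $\epsilon=(U/j)^{1/2}$. Since $U\ge j^{-1/3}$, we have $j^{-2/3}\le\epsilon\le U^2$, and so $v+\epsilon\asymp U^2$.

The set $\{|d|>\epsilon\}$ consists of at most two arcs of the circle. On these arcs, substitute (11) and integrate by parts. As $f$ and $E$ are bounded, every smooth periodic $h$ satisfies
$$|\langle hf\rangle|\lesssim\int_{|d|\le\epsilon}|h|+\frac1j\bigg(\sup_{|d|\ge\epsilon}\Big|\frac hd\Big|+\int_{|d|>\epsilon}\Big|\Big(\frac hd\Big)'\Big|\bigg).$$

For $h=1$, the right side is $\lesssim\epsilon/U+1/(j\epsilon)=2(jU)^{-1/2}$. This proves (a).

For $h=\sin\alpha$, the first integral is $O(\epsilon)$. Since $\sin^2\alpha\le2(v+|d|)$, the supremum is $O(U/\epsilon)$. The last integral is at most
$$\int_{|d|>\epsilon}\Big(\frac1{|d|}+\frac{\sin^2\alpha}{d^2}\Big)\lesssim\epsilon^{-1/2}+\int_\epsilon^\infty\frac{\sqrt{v+t}}{t^2}\,dt\lesssim\frac U\epsilon,$$
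where the term $1/|d|$ is estimated by (7) at dyadic levels. Hence $|\langle f\sin\alpha\rangle|\lesssim\epsilon+U/(j\epsilon)=2\epsilon$.

By (13), $|\langle d\cdot f\rangle|\lesssim1/j\le\epsilon$. Since $b_{j\pm1}-\gamma b_j=M\langle(d\mp\mathrm i\sin\alpha)f\rangle$, (b) follows. ∎

With $\theta=\sigma^2/\lambda$ we have $M_jQ_j=\theta^{j/2}$. Lemmas 4 and 6(a) therefore give
$$\|b_j\Delta^jP_\lambda\|\lesssim j^{-5/24}\theta^{j/2}.\tag{14}$$
By a limit, (14) also holds for infinite square-summable families. For $\theta<1$, summation gives
$$\Big\|\sum_{j\ge s}b_j\Delta^jP_\lambda\Big\|\lesssim\frac{s^{-5/24}\theta^{s/2}}{1-\theta}.\tag{15}$$

**Proof of Corollary 3.** Write $\mathbb E[w^X]e^{-\lambda(w-1)}-\Psi(w-1)=\sum h_kw^k$. Then $\mu-[\Psi]=P_\lambda*h$, and Parseval's identity gives $\sum h_k^2\varrho^{2k}\le\varepsilon^2$. By Cauchy–Schwarz,
$$\|\mu-[\Psi]\|\le\|h\|\le\varepsilon(1-\varrho^{-2})^{-1/2}.$$
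Now add (15). ∎

## 6. The upper bound in Theorem 2

Take $a_i=p_i$ and put $\delta=1-\theta$. By Cauchy–Schwarz and $p_i\le1$, we have $\theta\le\bar a\le1$. In view of (15), it remains to prove $\|\mu-\nu^{(r)}\|\lesssim s^{1/24}\theta^{s/2}$. This requires cancellation between different terms.

**Proposition 7.** Let $q\ge2$ be an integer, and let $J\subset[q,2q]$ be an interval of integers with $\delta|J|\le1$. Then
$$\Big\|\sum_{j\in J}b_j\Delta^jP_\lambda\Big\|\lesssim q^{1/24}\theta^{q/2}.$$

*Proof.* If $q<16$ or $|J|\le q^{1/4}$, use (14). If $|\gamma_q|\ge2$, then $|\gamma_j|\ge2$ on $J$, and Lemma 4 with the exponential bound in Lemma 6(a) suffices.

In the remaining case $|J|>2$, so $\theta\ge\frac12$. Moreover $\bar a^2q<16\sigma^2$, so $q\lesssim\lambda$.

*Step 1: smooth pieces.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
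$$W_\ell(j)=\chi\Big(\frac{j-\min J}\ell\Big)\chi\Big(\frac{\max J-j}\ell\Big),\qquad\ell_0=q^{1/4}.$$
Then
$$\mathbf 1_J=(\mathbf 1_J-W_{\ell_0})+\sum_{\ell}(W_\ell-W_{2\ell}),$$
where $\ell$ runs over those of $\ell_0,2\ell_0,4\ell_0,\dots$ that are less than $|J|$. The first weight is supported on $O(q^{1/4})$ integers. By (14), it contributes $O(q^{1/24}\theta^{q/2})$.

Changing one factor at a time writes $W_\ell-W_{2\ell}$ as a sum of two weights $(m_j)$. Each is supported in a subinterval of $J$ of length $O(\ell)$ and satisfies
$$|m_j|\le1,\qquad|m_{j+1}-m_j|\lesssim\ell^{-1},\qquad|m_{j+1}-2m_j+m_{j-1}|\lesssim\ell^{-2}.$$
For such a weight and $B=\sum m_jb_jz^j$, we shall prove
$$\|[B]\|^2\lesssim\theta^q\big(q^{1/3}/\ell+\sqrt{\log q}\big).\tag{16}$$
The square roots of these bounds sum to $O\big(\theta^{q/2}(q^{1/24}+(\log q)^{5/4})\big)$, which proves the proposition.

*Step 2: the action of $D$.* Let $T$ be the supporting interval, enlarged by one integer at each end. Then $DB$ has no coefficients outside $T$. Note that $\delta\le1/\ell$, and that $R_j\asymp\sqrt{q/\lambda}$ on $T$. For $j\in T$, Lemma 6(b) gives
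$$\lambda b_{j-1}=-\frac{\bar aj}{2\theta}\,b_j+O\big(\sqrt{\lambda U_j}\,M_j\big),$$
$$(j+1)b_{j+1}=-\frac{\bar a(j+1)}2\,b_j+O\big(\sqrt{\lambda U_j}\,M_j\big).$$
Put
$$\mathcal E_j=\sqrt\lambda\,M_j\Big(\frac{\sqrt{U_j}}\ell+\frac1{qU_j}\Big).$$
Lemma 6(c) and the first relation give
$$(D\Psi)_j=(1-\bar a)jb_j+\delta\lambda b_{j-1}+O(\mathcal E_j)=cjb_j+O(\mathcal E_j),$$
where $c=1-\bar a-\delta\bar a/(2\theta)=O(\delta)$ does not depend on $j$. Choose $\kappa=c\min T$. Then $|cj-\kappa|\lesssim1$ on $T$.

We have
$$((D-\kappa)B)_j=m_j\big((D\Psi)_j-\kappa b_j\big)+(m_{j-1}-m_j)\lambda b_{j-1}+(m_{j+1}-m_j)(j+1)b_{j+1}.$$
Up to $O(\mathcal E_j)$, the last two terms sum to
$$-\frac{\bar ab_j}2\Big(j(m_{j+1}-2m_j+m_{j-1})+\frac{j\delta}\theta(m_{j-1}-m_j)+(m_{j+1}-m_j)\Big).$$
Consequently
$$|((D-\kappa)B)_j|\lesssim(1+q/\ell^2)|b_j|+\mathcal E_j.$$

On $T$ we have $M_j^2\,j!/\lambda^j\lesssim\sqrt q\,\theta^q$. So (6), Lemma 6(a) and $q\lesssim\lambda$ yield
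$$\|[B]\|^2\lesssim\theta^q\Big((1+q/\ell^2)X+\sqrt{qXZ}\Big),$$
where
$$X=\sum_{j\in T}\frac1{qU_j},\qquad Z=\sum_{j\in T}\Big(\frac{U_j}{\ell^2}+\frac1{q^2U_j^2}\Big).$$

*Step 3: the sums.* We have $\gamma_j^2=j/j_*$, where $j_*=4\sigma^2/\bar a^2>q/4$. If $j_*\ge4q$, then $U_j\asymp1$ on $T$. Otherwise $U_j^2\asymp(|j-j_*|+q^{1/3})/q$ on $T$. In both cases, with $U=\max_TU_j$,
$$\sum_TU_j^{-1}\lesssim\min(q,\ell/U),\qquad\sum_TU_j^{-2}\lesssim q\log q.$$
Only the bound $\ell/U$ in the second case needs comment. If $\operatorname{dist}(j_*,T)+q^{1/3}\ge|T|$, all the $U_j$ on $T$ are comparable. If not, then $U\lesssim\sqrt{|T|/q}$, and the sum is $\lesssim\sqrt{q|T|}\lesssim|T|/U$.

Thus
$$X\lesssim\min\Big(1,\frac{\ell}{qU}\Big),\qquad Z\lesssim \frac U\ell+\frac{\log q}q.$$
Since $U\gtrsim q^{-1/3}$, we get $qX/\ell^2\lesssim q^{1/3}/\ell$ and $qXZ\lesssim\log q$. This proves (16). ∎

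We now finish the upper bound.

If $\delta\ge1/s$, split $[s,\infty)$ into consecutive blocks of $h=\lfloor1/\delta\rfloor\le s$ integers. Since $\theta^{h/2}\le e^{-1/4}$, Proposition 7 gives
$$\|\mu-\nu^{(r)}\|\lesssim\theta^{s/2}\sum_{i\ge0}((i+1)s)^{1/24}e^{-i/4}\lesssim s^{1/24}\theta^{s/2}.$$

If $\delta<1/s$, then $\theta^{s/2}\ge\frac12$. Split $[2,r]$ into dyadic blocks. As $\mu$ and $P_\lambda$ are probability laws, Proposition 7 gives
$$\|\mu-\nu^{(r)}\|\le2+\Big\|\sum_{j=2}^rb_j\Delta^jP_\lambda\Big\|\lesssim\sum_{1\le 2^i\le s}2^{i/24}\lesssim s^{1/24}\theta^{s/2}.\qquad∎$$

## 7. The lower bound in Theorem 2

Put $\rho=\sqrt\theta$. For an integer $n\ge1$, take $\lambda=n$ and
$$\mu=\operatorname{Bin}(n,\rho)*P_{n(1-\rho)}=[\Phi(\rho z)],\qquad\Phi(w)=\big((1+w)e^{-w}\big)^n=\sum_j c_jw^j.$$
Here $P_0$ is the point mass at $0$.

This law is a limit of Bernoulli sums with exactly the prescribed $\theta$. Indeed, for $N>n/\theta$, take $n$ parameters equal to $p$ and $N$ equal to $n(1-p)/N$, where $p\in(0,\rho]$ solves
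$$p^2+n(1-p)^2/N=\theta.$$
As $N\to\infty$ we have $p\to\rho$, and the laws and their approximations converge pointwise. By Fatou's lemma, it suffices to bound $\|\mu-\nu^{(r)}\|$ from below.

### Bounded $s$

Take $n=1$, so that $c_j=(-1)^{j-1}(j-1)/j!$. Evaluating the Fourier transform at $t=\pi$ gives
$$\|\mu-\nu^{(r)}\|\ge e^{-2}\sum_{j\ge s}\frac{(j-1)(2\rho)^j}{j!}\ge\frac{e^{-2}2^s}{s!}\,\theta^{s/2}.$$
This handles all $s$ below any absolute constant.

### Large $s$

Take $n=\lfloor s/4\rfloor$ and put $K=e^{2n}2^{-s}$. By Lemma 5, $K\asymp1/Q_s$. We have $\mu-\nu^{(r)}=[\rho^sz^sG_0(\rho z)]$, where
$$G_0(\zeta)=\sum_{l\ge0}c_{s+l}\zeta^l=\frac1{2\pi\mathrm i}\int_\Gamma\frac{\Phi(w)}{w^s(w-\zeta)}\,dw\qquad(|\zeta|<2).$$
Here $\Gamma$ is the closed curve
$$w=-2e^\xi,\qquad\xi=\epsilon|\alpha|+\mathrm i\alpha,\qquad|\alpha|\le\pi,$$
and $\epsilon\in(0,\frac12]$ is an absolute constant chosen below.

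*Decay along $\Gamma$.* We have $\Phi(w)w^{-s}=\pm K\,H(\xi)^ne^{(4n-s)\xi}$, where
$$H(\xi)=(2e^\xi-1)\exp(2e^\xi-2-4\xi),\qquad\frac{H'}H=\frac{4(e^\xi-1)^2}{2e^\xi-1}=4\xi^2+O(\xi^3).$$
For $0<|\alpha|\le\pi$,
$$|H(\mathrm i\alpha)|^2=(5-4\cos\alpha)e^{4\cos\alpha-4}<1.$$
There is also $\alpha_0>0$ such that $\partial_x\log|H(x+\mathrm i\alpha)|\le-\alpha^2$ whenever $|\alpha|\le\alpha_0$ and $0\le x\le|\alpha|/2$. Using continuity for $|\alpha|\ge\alpha_0$, we can therefore fix $\epsilon,c>0$ so that $|H(\xi)|\le e^{-c|\alpha|^3}$ on all of $\Gamma$.

*The coefficient $c_{s-1}$.* In $c_{s-1}=\frac1{2\pi\mathrm i}\int_\Gamma\Phi(w)w^{-s}dw$, rescale $\xi$ by $n^{-1/3}$. Since $\log H(\xi)=\frac43\xi^3+O(\xi^4)$, dominated convergence leads to the integral of $e^{4\xi^3/3}$ over two rays. Rotating these rays to $\arg\xi=\pm\pi/3$ gives
$$\frac{n^{1/3}|c_{s-1}|}K\longrightarrow\frac{\sqrt3}\pi\int_0^\infty e^{-4x^3/3}\,dx>0\qquad(s\to\infty).\tag{17}$$
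Taking $s-1=4n$ shows that the exponent $1/3$ in Lemma 6(a) is optimal.

*The remainder $G_0$.* For $w\in\Gamma$ and $|\zeta|<2$, we have $|w-\zeta|\ge|w|-2\gtrsim|\alpha|\gtrsim|w+2|$. By the triangle inequality, also $|w-\zeta|\gtrsim|2+\zeta|$. Insert
$$\frac1{w-\zeta}=-\frac1{2+\zeta}\Big(1-\frac{w+2}{w-\zeta}\Big)$$
into the integral for $G_0$. Since $\int|\alpha|e^{-cn|\alpha|^3}d\alpha\lesssim n^{-2/3}$, (17) gives
$$G_0(\zeta)=-\frac{c_{s-1}}{2+\zeta}\Big(1+O\Big(\frac{n^{-1/3}}{|2+\zeta|}\Big)\Big).$$

Now let $\zeta=\rho(e^{\mathrm it}-1)$ with $t=\pi-u\in I$. Then $|\zeta|<2$, and
$$2+\zeta=2(1-\rho)+\rho(1-\cos u)+\mathrm i\rho\sin u$$
lies in the first quadrant and has modulus $\asymp\delta+n^{-1/4}$. So the relative error above is $O(n^{-1/12})$. For large $s$, one of the two choices $\omega=\pm e^{\mathrm i\pi/4}$ therefore satisfies
$$\operatorname{Re}\big(\omega G_0(\zeta)\big)\gtrsim\frac{Kn^{-1/3}}{\delta+n^{-1/4}}\qquad\text{for all }t\in I.$$
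Lemma 5 now gives
$$\|\mu-\nu^{(r)}\|\gtrsim\frac{n^{1/8-1/3}\rho^s}{\delta+n^{-1/4}}\asymp\frac{r^{1/24}}{1+(1-\theta)r^{1/4}}\,\theta^{(r+1)/2}.$$
This completes the proof of Theorem 2. ∎
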